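# A dilation proof of existence and uniqueness for Lagerstrom's model problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the problem $u''+\frac{n-1}{r}u'+\varepsilon uu'+ku'^2=0$, $u(1)=0$, $u(\infty)=1$ has exactly one solution for all $n\ge1$, $k\ge0$ and $\varepsilon>0$. Existence and uniqueness come from the same fact: if two concave profiles agree up to a dilation factor $\mu^2$, then after one Oseen iteration they agree up to a factor $\mu$. The argument also expresses the solution as a series that converges uniformly on $[1,\infty)$ for every $\varepsilon>0$, with an error bound independent of all parameters. The classical inner and outer expansions follow without matching.

## 1. Introduction

Lagerstrom's model for flow at low Reynolds number is

$$
u''+\frac{n-1}{r}u'+\varepsilon uu'+ku'^2=0\quad(r>1),\qquad u(1)=0,\quad u(\infty)=1. \tag{1}
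$$

Solutions are taken in $C[1,\infty)\cap C^2(1,\infty)$. No sign or monotonicity condition is imposed on them. We give a new proof of the following result, which is Theorem 1 of Hastings and McLeod [2].

**Theorem 1.** *For all real $n\ge1$, $k\ge0$ and $\varepsilon>0$, problem (1) has exactly one solution.*

### Previous work

Our account largely follows [2]. Hsiao [3] proved existence in a special case for small $\varepsilon$, and Tam [10] proved it for all $\varepsilon>0$ and $k\geq 0$ by shooting. Other proofs for all $\varepsilon>0$ are due to MacGillivray [6], to Cohen, Fokas and Lagerstrom [1], and to Hunter, Tajdari and Boyer [4]. Uniqueness is proved in [1], where $n<1$ is also considered, and for $k=0$ in [4] by a contraction mapping. Rosenblat and Shepherd [9] obtained uniformly valid asymptotics by iterating an integral equation. Popović and Szmolyan [7, 8] treated small $\varepsilon$ by geometric methods.

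The shortest previous proof of Theorem 1 known to me is that of [2]. It consists of two separate arguments.

* Existence is proved by shooting. This needs an a priori bound for the initial value problem, an undershoot and an overshoot, and continuity of $u(\infty)$ in the initial slope. The continuity rests on uniform tail estimates, done separately for $n>2$ and $n\le2$.
* Uniqueness needs a continuation in $(\varepsilon,k)$ to order two solutions, a non-oscillation argument for the difference of their derivatives, and an integral identity.

For $n\ge2$ and small $\varepsilon$, the same paper gives a uniformly convergent series for the solution and derives the inner and outer expansions from it.

### What is new

We replace both arguments by one inequality, the Lemma below. Apart from calculus, the proof uses only the monotone convergence theorem. It needs no theory of nonlinear initial value problems, no fixed-point or compactness theorem, and no division into cases. **Section 2 is the entire proof of Theorem 1.**

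The remaining sections give consequences. Section 3 shows that the $j$-th iterate constructed in the proof is within $2^{3-j}$ of the solution, for all $r,n,k,\varepsilon$. I have not seen this bound elsewhere. Section 4 recovers the expansions and the power series of [2].

Several ingredients are classical. The substitution that removes $ku'^2$ is used in [2], and integral reformulations appear in [1, 2, 9]. The Lemma uses the familiar fact that a monotone ratio of densities orders their distribution functions. Repeatedly improving a comparison constant is the idea behind Krasnosel'skii's concave operators [5] and Thompson's metric [11]. The new step, to my knowledge, is to compare profiles by *dilating about the boundary point $r=1$*. Measured in this way, the iteration contracts by the factor $1/2$ for all values of the parameters.

## 2. Proof of Theorem 1

### The fixed-point equation

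Use $x=r-1\in[0,\infty)$ as the independent variable. Put

$$
G(s)=\frac{\int_0^s e^{kt}\,dt}{\int_0^1e^{kt}\,dt},\qquad 
a_u(x)=\frac{n-1}{1+x}+\varepsilon u(x),\qquad 
w_u(x)=\exp\Big(-\int_0^x a_u\Big).
$$

The inverse $g=G^{-1}$ is an increasing concave bijection of $[0,1]$. Since $G''=kG'$, the substitution $z=G(u)$ turns (1) into

$$
z''+a_uz'=0,\qquad z(0)=0,\quad z(\infty)=1 .
$$

This equation says that $z'$ is a constant multiple of $w_u$. So every solution increases from $0$ to $1$, and the solutions of (1) are exactly the fixed points of

$$
Tu=g(Zu),\qquad\text{where}\quad Zu(x)=\frac{\int_0^x w_u}{\int_0^\infty w_u}.
$$

Here $T$ acts on continuous functions $u:[0,\infty)\to[0,1]$ with $u(\infty)=1$. For such $u$, the weight $w_u$ is nonincreasing and decays exponentially. Thus $Zu$ and $Tu$ are well defined and concave.

We may therefore work in the set $K$ of continuous *concave* functions $u:[0,\infty)\to[0,1]$ with $u(\infty)=1$, which $T$ maps into itself. Concavity and $u(0)\ge0$ give

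$$
u(\mu x)\le\mu\, u(x)\qquad(u\in K,\ \mu\ge1). \tag{2}
$$

Each $Tu$ is positive for $x>0$, vanishes at $0$ with finite positive slope, and tends to $1$. Hence *every quotient $Tv/Tu$ is bounded on $(0,\infty)$*.

### The inequality

**Lemma.** *Let $u,v\in K$ and $\mu\ge1$. If $v(x)\le\mu\,u(\mu x)$ for all $x$, then $Tv(x)\le Tu(\mu x)$ for all $x$.*

*Proof.* Since $\frac{n-1}{1+x}\le\frac{\mu(n-1)}{1+\mu x}$, we have $a_v(x)\le\mu\,a_u(\mu x)$. So $h(x)=w_u(\mu x)/w_v(x)$ is nonincreasing, and

$$
\frac{Zu(\mu x)}{1-Zu(\mu x)}
=\frac{\int_0^x h\,w_v}{\int_x^\infty h\,w_v}
\ \ge\ \frac{h(x)\int_0^x w_v}{h(x)\int_x^\infty w_v}
=\frac{Zv(x)}{1-Zv(x)} .
$$

Thus $Zv(x)\le Zu(\mu x)$. Apply $g$. ∎

The case $\mu=1$ says that $T$ preserves order. In general, the conclusion of the Lemma and (2) give

$$
Tv(x)\le\sqrt\mu\;Tu(\sqrt\mu\,x).
$$

This is the hypothesis of the Lemma again, for the pair $Tu,Tv$ and with $\sqrt\mu$ in place of $\mu$. If $v\le Mu$ with $M\ge1$, we can start from $\mu=M$, because $u$ is nondecreasing. By induction,

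$$
v\le Mu\quad\Longrightarrow\quad
T^{j+1}v(x)\ \le\ T^{j+1}u\big(M^{2^{-j}}x\big)\ \le\ M^{2^{-j}}\,T^{j+1}u(x)\qquad(j\ge0). \tag{3}
$$

### Uniqueness

If $u$ and $v$ are fixed points, then $v/u=Tv/Tu$ is bounded by some $M\ge1$. By (3), $v\le M^{2^{-j}}u$ for every $j$, so $v\le u$. By symmetry, $v=u$.

### Existence

Let $u_0\equiv1$ and $u_{j+1}=Tu_j$. Since $u_1\le u_0$ and $T$ preserves order, the $u_j$ decrease to a limit $u$. The quotient $u_1/u_2=Tu_0/Tu_1$ is bounded by some $M\ge1$. By (3), $u_i\le M^{2^{2-i}}u_{i+1}$ for $i\ge2$. Chaining these inequalities over $i\ge j$ gives

$$
u\le u_j\le M^{2^{3-j}}u\qquad(j\ge2). \tag{4}
$$

So the convergence is uniform, and $u\in K$. The weights $w_{u_j}$ increase to the integrable function $w_u$. By monotone convergence, $Tu=\lim Tu_j=u$. This proves Theorem 1. ∎

**Remark.** The proof is unchanged if $ku'^2$ is replaced by $f(u)u'^2$ with $f\ge0$ continuous. Take $G'(s)$ proportional to $\exp\int_0^sf$.

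## 3. A series that converges for every $\varepsilon$

From now on $u$ is the solution and $u_j$ are the iterates above. Put

$$
z=G(u),\qquad z_j=G(u_j),\qquad \rho=\varepsilon r,\qquad E_m(\rho)=\int_\rho^\infty\tau^{-m}e^{-\tau}\,d\tau .
$$

Since $w_{u_0}(x)=(1+x)^{1-n}e^{-\varepsilon x}$, the first iterate is explicit. We write

$$
y=1-z_1=\frac{E_{n-1}(\rho)}{E_{n-1}(\varepsilon)},\qquad 
\delta=\varepsilon\int_0^\infty y\,dx=\int_\varepsilon^\infty y\,d\rho .
$$

From $w_{u_0}(x+s)\le e^{-\varepsilon x}w_{u_0}(s)$ we get $y\le e^{-\varepsilon x}=e^{\varepsilon-\rho}$, so $\delta\le1$. If $n\ge2$, then $E_{n-1}(\varepsilon)\to\infty$ as $\varepsilon\to0$, and so $\delta\to0$ by dominated convergence.

**Theorem 2.** *For all $n\ge1$, $k\ge0$, $\varepsilon>0$ and $j\ge0$, we have on the whole half-line*

$$
0\le u_j-u\le2^{3-j}\qquad\text{and}\qquad u_j-u\le(e^{k+3}\delta)^j\,(1-u).
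$$

*In particular, the series $u=1-\sum_{j\ge0}(u_j-u_{j+1})$ converges uniformly in $r,n,k$ and $\varepsilon$.*

*Proof.* Suppose that $q\le p$ in $K$ and $\varepsilon\int_0^\infty(p-q)\,dx\le D$. Then $w_p\le w_q\le e^Dw_p$, so

$$
Zp\le e^D\,Zq,\qquad 1-Zq\le e^D(1-Zp). \tag{5}
$$

Since $g(s)\ge s$, we have $1-u_1\le y$. So (5) applies with $p=u_0$, $q=u_1$ and $D=1$, and gives $z_1\le e\,z_2$ and $1-z_2\le e\,y$. By concavity of $g$,

$$
u_1\le e\,u_2,\qquad 1-u_2\le e\,y .
$$

We may therefore take $M=e$ in (4). This gives $u_j-u\le1-\exp(-2^{3-j})\le2^{3-j}$ for $j\ge2$. For $j<2$ the first bound is trivial.

For the second bound, let $D_j=\varepsilon\int_0^\infty(u_j-u)\,dx$. Chaining the first inequality in (3), in the same way as for (4), gives $u_2(x)\le u(e^2x)$. Hence

$$
D_0\le e^2\varepsilon\int_0^\infty(1-u_2)\,dx\le e^3\delta. \tag{6}
$$

By (5), $1-z_{j+1}\ge e^{-D_j}(1-z)\ge(1-D_j)(1-z)$. Since $G$ is convex, it follows that

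$$
G'(0)\,(u_{j+1}-u)\le z_{j+1}-z\le D_j(1-z)\le D_j\,G'(1)\,(1-u).
$$

Thus $u_{j+1}-u\le e^kD_j(1-u)$. Induction gives $u_j-u\le(e^kD_0)^j(1-u)$, and (6) finishes the proof. ∎

## 4. The expansions as $\varepsilon\to0$

Fix $n\ge2$ and $k\ge0$, and regard all profiles as functions of $\rho\ge\varepsilon$. The relation $z'=\text{const}\cdot w_u$ reads

$$
\frac{dz}{d\rho}=A\,\rho^{1-n}e^{-\rho}\exp\Big(-\int_\rho^\infty(1-u)\,d\sigma\Big) \tag{7}
$$

for some constant $A>0$. By Theorem 2 and (6), the integral in (7) is $O(\delta)$, and replacing $u$ by $u_1$ changes it by $O(\delta^2)$.

Let $H$ be any continuous function with $H(\tau)=\int_\tau^\infty(1-u_1)\,d\sigma+O(\delta^2)$ uniformly for $\tau\ge\varepsilon$, and set

$$
P(\rho)=\int_\rho^\infty\tau^{1-n}e^{-\tau}\big(1-H(\tau)\big)\,d\tau .
$$

The last factor in (7) equals $(1-H)(1+O(\delta^2))$, and $1-H>0$ for small $\varepsilon$. Integrating and using the boundary conditions, we obtain, uniformly for $\rho\ge\varepsilon$,

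$$
1-z=\frac{P(\rho)}{P(\varepsilon)}\big(1+O(\delta^2)\big),\qquad 
z=\frac{P(\varepsilon)-P(\rho)}{P(\varepsilon)}\big(1+O(\delta^2)\big). \tag{8}
$$

The inner expansion (fixed $r$) and the outer expansion (fixed $\rho$) are both read off from (8). We do this in the cases worked out in [2]. Let $\lambda=\log(1/\varepsilon)$ and let $\gamma$ be Euler's constant. We use the standard expansions

$$
E_1(\rho)=-\log\rho-\gamma+O(\rho),\qquad 
E_2(\rho)=\frac{e^{-\rho}}{\rho}-E_1(\rho)=\frac1\rho+\log\rho+\gamma-1+O(\rho)
$$

as $\rho\to0$.

### The case $n=2$, with any $k\ge0$

Here $\int_\tau^\infty E_1=e^{-\tau}-\tau E_1(\tau)$, so $\delta\sim1/\lambda$. Put $b=g'(1)=\int_0^1e^{-kt}\,dt$. Then $1-u_1=by+O(y^2)$. Since $E_1^2$ is integrable on $(0,\infty)$, we may take

$$
H(\tau)=\frac b\lambda\big(e^{-\tau}-\tau E_1(\tau)\big).
$$

One integration by parts gives

$$
P=E_1-\frac b\lambda\,Q,\qquad Q(\rho)=2E_1(2\rho)-e^{-\rho}E_1(\rho).
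$$

Thus $P(\varepsilon)=\lambda-\gamma-b+O(1/\lambda)$. For fixed $r$, the integral defining $P$ gives $P(\varepsilon)-P(\varepsilon r)=(1-b/\lambda)\log r+O(\varepsilon)$. So (8) yields

$$
G(u)=\Big(\frac1\lambda+\frac\gamma{\lambda^2}\Big)\log r+O(\lambda^{-3})\qquad(r\text{ fixed}),
$$

$$
G(u)=1-\Big(\frac1\lambda+\frac{\gamma+b}{\lambda^2}\Big)E_1(\rho)+\frac{b}{\lambda^2}\,Q(\rho)+O(\lambda^{-3})\qquad(\rho\text{ fixed}).
$$

For $k=0$ we have $G(u)=u$ and $b=1$. For $k=1$ we have $G(u)=(e^u-1)/(e-1)$ and $b=1-1/e$. These are the expansions of [2, §§4, 6].

### The case $n=3$, $k=0$

Put

$$
J(\tau)=\int_\tau^\infty E_2=E_1(\tau)-\tau E_2(\tau)=-\log\tau-\gamma-1+O(\tau|\log\tau|)\qquad(\tau\to0).
$$

Then $\delta\sim\varepsilon\lambda$ and $1/E_2(\varepsilon)=\varepsilon(1+O(\varepsilon\lambda))$, so we may take $H=\varepsilon J$. This gives $P=E_2-\varepsilon R$, where

$$
R(\rho)=\int_\rho^\infty\tau^{-2}e^{-\tau}J(\tau)\,d\tau=E_2(\rho)J(\rho)-\int_\rho^\infty E_2^2 .
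$$

Inserting the expansion of $J$ in the first integral shows that $R(\rho)=-(\log\rho+\gamma+2)/\rho+O(\log^2\rho)$ as $\rho\to0$. Hence, for fixed $r$,

$$
\varepsilon P(\varepsilon r)=\frac1r+\varepsilon(\log r-\lambda+\gamma-1)+\frac\varepsilon r(\log r-\lambda+\gamma+2)+O(\varepsilon^2\lambda^2).
$$

In particular, $\varepsilon P(\varepsilon)=1-2\varepsilon\lambda+(2\gamma+1)\varepsilon+O(\varepsilon^2\lambda^2)$. So (8) yields

$$
u=\Big(1-\frac1r\Big)\big(1+\varepsilon\lambda+(1-\gamma)\varepsilon\big)-\varepsilon\Big(1+\frac1r\Big)\log r+O(\varepsilon^2\lambda^2)\qquad(r\text{ fixed}),
$$

$$
u=1-\varepsilon\big(1+2\varepsilon\lambda-(2\gamma+1)\varepsilon\big)E_2(\rho)+\varepsilon^2R(\rho)+O(\varepsilon^3\lambda^2)\qquad(\rho\text{ fixed}).
$$

These are the expansions of [2, §5]. The last remainder is printed there as $O(\varepsilon^3)$, but the error $O(\varepsilon^2\lambda^2)$ in the constant $C$ of that paper leads to the remainder stated here.

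### The power series of Hastings and McLeod

The series in [2] differs from the one in Theorem 2. It is the expansion of $1-z$ in powers of the constant $A$ in (7), which is a fixed multiple of their $C\varepsilon^{n-2}$. Its uniform convergence for small $\varepsilon$ also follows from (6).

Put $\psi(s)=1-g(1-s)$ and consider the equation

$$
Y(\rho)=\frac{\alpha}{E_{n-1}(\varepsilon)}\int_\rho^\infty\tau^{1-n}e^{-\tau}\exp\Big(-\int_\tau^\infty\psi(Y)\,d\sigma\Big)d\tau. \tag{9}
$$

By (7), it holds for $Y_*=1-z$ and $\alpha_*=AE_{n-1}(\varepsilon)$. We have $0\le Y_*\le\alpha_*y$, and $Y_*(\varepsilon)=1$ gives $1\le\alpha_*\le e^{D_0}=1+O(\delta)$.

Explicitly, $\psi(s)=-k^{-1}\log\big(1-(1-e^{-k})s\big)$, with $\psi(s)=s$ when $k=0$. So we can fix $\beta>1$ such that $\psi$ is holomorphic near the disc $|s|\le\beta^2$. For continuous complex-valued $Y$, use the norm $\|Y\|=\sup|Y|/y$. It dominates the supremum norm, since $y\le1$.

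Because $\psi(0)=0$ and $\int_\varepsilon^\infty y=\delta$, the exponent in (9) has size $O(\delta)$ and Lipschitz constant $O(\delta)$ on the ball $\|Y\|\le\beta^2$. For small $\varepsilon$, the right side of (9) is therefore a contraction of this ball into itself, uniformly for complex $|\alpha|\le\beta$. Its iterates starting from $Y=0$ are holomorphic in $\alpha$, and hence so is the fixed point. The Taylor series of the fixed point thus converges in norm for $|\alpha|<\beta$.

For small $\varepsilon$ we have $\|Y_*\|\le\alpha_*<\beta$, so $Y_*$ is the fixed point at $\alpha=\alpha_*$. The power series therefore converges to $1-z$ uniformly on $1\le r<\infty$.
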